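\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\m}{\mathfrak m}

\title{Reconstructing simplicial polytopes from the signs of their affine $k$-stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Novik and Zheng conjectured that for $d\geq 2k$, a simplicial $d$-polytope is combinatorially determined by its $(k-1)$-skeleton and the sign vectors of its affine $k$-stresses. They proved this for $k=2$. We prove it for every $k$ and all simplicial polytopes of dimension $d\geq 3k-2$. They also proposed two stronger conjectures, according to which missing faces are detected by stresses with prescribed signs. We disprove both for every $k\geq 3$. The strongest one holds for $d\geq 3k-2$ and fails for $2k-1\leq d\leq 3k-5$.
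\end{abstract}

\section{Introduction}

How much can be said about a polytope if only the signs of its stresses are known? For affine $1$-stresses, that is, affine dependencies of vertices, the answer is classical: their sign vectors form an oriented matroid that determines the face lattice \cite[Chapter 6]{Ziegler}. At the other extreme, by a theorem of Perles and Dancis \cite{Dancis}, the $\lfloor d/2\rfloor$-skeleton of a simplicial $d$-polytope determines its boundary complex with no help from stresses. Kalai \cite[Conjecture 7]{Kalai} suggested interpolating between these facts by combining the $(k-1)$-skeleton with the space of affine $k$-stresses. Novik and Zheng \cite{NZ} settled the case $k=2$ and found that signs alone suffice there. This led them to three stronger conjectures.

An affine $k$-stress $\lambda$ assigns a weight $\lambda_G$ to each $(k-1)$-face $G$; we set $\lambda_G=0$ for non-faces. Let $\V_k(P)$ be the set of sign vectors of affine $k$-stresses on a simplicial polytope $P$. Let $M$ be a missing face of $\partial P$ with $|M|\geq k$, and let $F$ be a $(k-1)$-subset of $M$. A {\em witness} for $(M,F)$ is an affine $k$-stress $\lambda$ on $\partial P\cup\{M\}$ such that
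\[
\lambda_{F\cup v}>0\ \text{ for all } v\in M\setminus F,\qquad \lambda_{F\cup u}\leq 0\ \text{ for all } u\notin M .
\]
When $|M|>k$, a witness is a stress on $P$ itself.

\begin{conjecture}[{\cite[Conjectures 4.2, 4.4, 4.6]{NZ}}]
Let $k\geq 2$ and let $P$ be a simplicial $d$-polytope.
\begin{enumerate}
\item[(A)] If $d\geq 2k$, then $\V_k(P)$ and the $(k-1)$-skeleton determine $\partial P$.
\item[(B)] If $d\geq 2k$ and $M$ is a missing face with $k\leq\dim M\leq d-k$, then $(M,F)$ has a witness for some $F$.
\item[(C)] If $d\geq 2k-1$ and $M$ is a missing $(k-1)$-face, then $(M,F)$ has a witness for every $F$.
\end{enumerate}
\end{conjecture}

It is shown in \cite{NZ} that (C) implies (B), that (B) implies (A), that (C) holds for $k=2$, and that (B) holds for $k$-neighborly polytopes. Later, (A) was proved for polytopes with no missing faces of dimension $\geq d-2k+2$ \cite[Theorem 6.8]{NZ2}. Murai, Novik, and Zheng \cite{MNZ} recovered even the affine type when $d>2k$ and there are no missing faces of dimension $\geq d-k+1$, but their result uses the entire stress space and not just its signs.

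In this paper we prove the following.
\begin{itemize}
\item Statements (A) and (C) hold for all simplicial polytopes of dimension $d\geq 3k-2$. In this range (B) holds, with every $F$, whenever $\dim M<d-k$. See Theorems \ref{thm:witness} and \ref{thm:reconstruct}.
\item For every $k\geq3$ and every $d\geq 2k$, statement (B) fails for $\dim M=d-k$; see Theorem \ref{thm:B}.
\item For every $k\geq 3$, statement (C) fails for $d=2k-1$ and for all $d$ with $2k-1\leq d\leq 3k-5$; see Theorems \ref{thm:C} and \ref{thm:B}.
\end{itemize}
Thus (C) is decided in all but at most two dimensions for each $k$. We do not settle (A) for $2k\leq d\leq 3k-3$, although we prove it there for some new classes of polytopes when $d>2k$.

The idea of the proof is as follows. If there is no witness, linear programming duality produces a relation in the face ring, which we call a flex. A flex defines a piecewise linear function on the quotient polytope $P/F$ that violates the maximum principle. The hard Lefschetz theorem and Karu's relative Hodge--Riemann relations \cite{Karu} show that for $d\geq 3k-2$ the creases of this function cannot cross, and this forces the maximum principle to hold. In lower dimensions creases can cross, which is the source of our counterexamples to (C).

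Sections 2 and 3 contain background on polytopes and stresses. Section 4 studies flexes. Section 5 proves the positive results, and Section 6 constructs the counterexamples.

\section{Basics on polytopes and their cones}

Throughout, $P$ is a simplicial $d$-polytope with vertex set $V$ and boundary complex $\Delta$. Stars, links, joins, and skeleta have their usual meaning, and $\overline F$ is the simplex on $F$. A {\em missing face} is a minimal non-face. We write $F-a$ for $F\setminus\{a\}$ and $\lambda_{Fu}$ for $\lambda_{F\cup u}$.

We identify each vertex with its position vector augmented by a one, so that $V\subset E:=\R^{d+1}$, and we let $C=\cone(V)$. Rescaling these vectors by positive numbers multiplies the weights of stresses by positive numbers. Hence we may equally well start from generators of the extreme rays of a pointed cone whose proper faces are simplicial.

Every face $\sigma\in\Delta$ is {\em exposed} by some $\theta\in E^*$: this functional is zero on $\sigma$ and positive on the other vertices. We will use three consequences.
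\begin{enumerate}
\item[(P1)] If $\sigma\in\Delta$, then a point of $\cone(\sigma)$ has a unique expression as a nonnegative combination of vertices. If $\sigma\notin\Delta$, then all positive combinations of $\sigma$ lie in the interior of $C$.
\item[(P2)] A missing face $M$ is linearly independent, and $C\cap\spn(M)=\cone(M)$. (Use the functionals exposing the faces $M-v$.)
\item[(P3)] For $F\in\Delta$, the image of $C$ in $E/\spn(F)$ is a pointed cone with boundary complex $\lk(F)$.
\end{enumerate}

\section{Basics on stress spaces and Lefschetz theorems}

\subsection{Stresses}
Let $K$ be a simplicial complex whose vertices are vectors in a space $E$ and whose faces are linearly independent. Let $\R[K]$ be its Stanley--Reisner ring, and put $x_\sigma=\prod_{v\in\sigma}x_v$. We identify $\theta\in E^*$ with the linear form $\sum_v\theta(v)x_v$. A {\em $j$-stress} on $K$ is a linear functional $\lambda$ on $\R[K]_j$ that vanishes on the multiples of $E^*$. Its {\em weights} are $\lambda_\sigma=\lambda(x_\sigma)$ for $|\sigma|=j$. For $K=\Delta$, pairing polynomials by differentiation identifies these with the affine $j$-stresses of \cite{Lee,NZ}.

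The weights satisfy the {\em balancing condition}
\begin{equation}\label{eq:bal}
\sum_{u\notin\sigma}\theta(u)\lambda_{\sigma u}=0\qquad\text{whenever } |\sigma|=j-1 \text{ and }\theta|_\sigma=0.
\end{equation}
Conversely, balanced weights come from a unique stress \cite{Lee}. In particular, a stress whose weights vanish outside a subcomplex is a stress on that subcomplex.

We also need the {\em cone lemma}. Consider a join $\overline F*K$, and choose $h_a\in E^*$, $a\in F$, dual to $F$. Put
\[
\bar h_a=\sum_{u\notin F}h_a(u)x_u,\qquad \bar h_{F'}=\prod_{a\in F'}\bar h_a\quad (F'\subseteq F).
\]
Eliminating $x_a=-\bar h_a$ shows that stresses on the image of $K$ in $E/\spn(F)$ lift uniquely to stresses on $\overline F*K$.

If $K$ is a simplicial fan in $\R^n$, we regard linear forms as piecewise linear functions. A complete fan carries the $n$-stress $\deg$ with weights $1/|\det\tau|$. For an interior face $\sigma$ of a fan, $\deg_\sigma$ denotes the lift of this stress from the link of $\sigma$ to its star. If $|\sigma|=n-1$, then $\deg_\sigma(g)$ is the {\em bend} of $g$ along $\sigma$: the function $g-\frac12\deg_\sigma(g)|\det(\sigma,\cdot)|$ is linear on the star of $\sigma$.

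\subsection{Two Lefschetz theorems}
For $z\in E$, let $z^\perp\subset E^*$ be its annihilator. For $\sigma\in\Delta$, put
\[
A_z(\sigma)=\R[\st\sigma]/(z^\perp).
\]
The hard Lefschetz theorem \cite{McMullen,Stanley}, applied to $P/\sigma$, reads as follows.

\begin{theorem}\label{thm:HL}
Suppose the image of $z$ in $E/\spn(\sigma)$ is interior to the image of $C$, and let $\theta(z)=1$. Then multiplication by $\theta$ is injective on $A_z(\sigma)_i$ whenever $2i+1\leq d-|\sigma|$.
\end{theorem}

Fix an interior point $o$ of $C$ and treat it as a new vertex. Let
\[
A=A_o(\emptyset)\cong\R[o*\Delta]/(E^*),
\]
and let $\ell=-x_o$ be the class of any $\theta$ with $\theta(o)=1$. Then $A/\ell A=\R[\Delta]/(E^*)$. The ring $A$ satisfies Poincar\'e duality with respect to $\deg(x_\tau)=1/|\det(o,\tau)|$, and multiplication by $x_\sigma$ embeds $A_o(\sigma)$ in $A$.

Next, let $\Phi$ be a simplicial fan in $\R^{2j}$ with convex full-dimensional support, and let $L$ be a strictly convex function on $\Phi$. Let $J\subseteq\R[\Phi]$ be the ideal generated by the interior faces, and let $\m$ be the ideal generated by the linear functions. Karu \cite[Theorem 1.3]{Karu} proved the Hodge--Riemann relations for the image $W$ of $J/\m J$ in $\R[\Phi]/\m$. In particular, the form $\beta\mapsto\deg(\beta^2)$ is definite on the kernel of $L$ in $W_j$. We use this in the following form.

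\begin{theorem}[Karu]\label{thm:HR}
If $\beta\in J_j$ satisfies $L\beta\in\m$ and $\beta^2\in\m J$, then $\beta\in\m$.
\end{theorem}

\section{Flexes and their shadows}

From now on, $k\geq2$, $d\geq 2k-1$, and $F$ is a $(k-2)$-face of $\Delta$. Let
\[
\pi:E\to E'=E/\spn(F),\qquad R=\pi(C),\qquad r=\dim E'=d-k+2.
\]
We use the volume form $\det(F,\cdot)$ on $E'$, and we omit $\pi$ when evaluating functions.

Let $\theta_0,\dots,\theta_d$ be a basis of $E^*$. A {\em flex} at $F$ is an identity
\begin{equation}\label{eq:flex}
x_Fb=\sum_{i=0}^d\theta_iy_i\quad\text{in }\R[\Delta]_k,\qquad\text{where } b=\sum_{u\in V(\lk F)}b_ux_u .
\end{equation}
For $k=2$, this is an infinitesimal motion that changes only the lengths of edges at the vertex $F$. For $z\in E$, put $y_z=\sum_i\theta_i(z)y_i$. If $\theta(z)=1$, then
\[
\theta y_z\equiv x_Fb\pmod{z^\perp}.
\]
In particular, $y:=y_o$ satisfies $\ell y=x_Fb$ in $A$.

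\subsection{The support of a flex}
The {\em support} of the flex is the subcomplex
\[
Z=\{\sigma\in\Delta: y\neq0\text{ in }A_o(\sigma)\}.
\]
Its faces have size at most $r-1$. The first lemma is a local Lefschetz argument of the kind used in \cite{NZ2}.

\begin{lemma}\label{lem:small}
Let $\sigma\in\Delta$ satisfy $\sigma\cup F\notin\Delta$ and $|\sigma|\leq d-2k+1$. Then $y_z=0$ in $A_z(\sigma)$ for every $z$ as in Theorem \ref{thm:HL}. In particular, $\sigma\notin Z$.
\end{lemma}
\begin{proof}
Since $x_F=0$ in $\R[\st\sigma]$, we have $\theta y_z=0$ in $A_z(\sigma)$. Apply Theorem \ref{thm:HL} with $i=k-1$.
\end{proof}

Call a syzygy $\sum\theta_iy_i=0$ {\em trivial} if $y_i=\sum_jw_{ij}\theta_j$ for a skew-symmetric matrix $(w_{ij})$. In that case $y_z\in(z^\perp)$ for all $z$. Every syzygy of a regular sequence is trivial.

\begin{lemma}\label{lem:critical}
Let $d\geq 3k-2$, and let $\sigma\in\Delta$ be disjoint from $F$ with $|\sigma|=d-2k+2$. If $\sigma\cup(F-a)\notin\Delta$ for some $a\in F$, then $\sigma\notin Z$.
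\end{lemma}
\begin{proof}
Choose the basis so that $\theta_0(a)=1$, $\theta_0|_\sigma=0$, and $\theta_1,\dots,\theta_d\in a^\perp$. Then $y_a=y_0$. Put $\xi=x_{F-a}b$.

The ring $A_a(a)$ is the polynomial ring in $x_a$ over $\R[\lk a]/(a^\perp)$. There $\theta_0=x_a+L'$, where $L'$ does not involve $x_a$, and $\theta_0y_a=x_a\xi$. Thus $(x_a+L')(y_a-\xi)=-L'\xi$. The right-hand side does not involve $x_a$, so $y_a=\xi$ in $A_a(a)$. Hence in $\R[\Delta]$,
\[
y_a\equiv \xi+\beta\pmod{a^\perp},
\]
where $\beta$ is a combination of monomials whose supports $\tau$ satisfy $\tau\cup a\notin\Delta$. Each such $\tau$ has size at most $k-1\leq d-2k+1$. Lemma \ref{lem:small} with $z=a$ therefore gives
\begin{equation}\label{eq:kill}
x_\tau y_a\in x_\tau\cdot(a^\perp).
\end{equation}

The faces of $\lk\sigma$ that avoid $a$ project to a fan $\Phi$ in the space $E/\spn(\sigma\cup a)$, of dimension $2k-2$. The support of $\Phi$ is the image of $C$, so it is convex, and $\theta_0$ induces a strictly convex function $L$ on $\Phi$. A face $\tau\in\Phi$ is interior exactly when $\tau\cup\sigma\cup a\notin\Delta$.

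Let $N=\R[\st\sigma]/(x_a)$. Let $\psi:\R[\Delta]\to N\to\R[\Phi]$ be obtained by eliminating the variables of $\sigma$ as in the cone lemma, using functionals from $a^\perp$. It induces an isomorphism $N/(a^\perp)\cong\R[\Phi]/\m$, and $\psi(\beta)\in J$. By assumption $\psi(\xi)=0$, so $\psi(y_a)\equiv\psi(\beta)$ modulo $\m$. Consequently $L\psi(\beta)\in\m$. By \eqref{eq:kill}, also
\[
\psi(\beta)^2\equiv\psi(\beta y_a)\equiv0\pmod{\m J}.
\]
Theorem \ref{thm:HR} now shows that $y_a\in a^\perp N$.

It remains to pass from $a$ to $o$. Write $y_0=\sum_{i\geq1}\theta_iw_i$ in $N$. Then $\sum_{i\geq1}\theta_i(y_i+\theta_0w_i)=0$. The ring $N$ is the face ring of a ball, and $\theta_1,\dots,\theta_d$ is a system of parameters for it, hence a regular sequence. It follows that the syzygy $(y_0,\dots,y_d)$ is trivial in $N$. Thus $y=x_ay'$ in $A_o(\sigma)$, with $y'$ of degree $k-2$.

If $\sigma\cup a\notin\Delta$, we are done. Otherwise, $\ell y=0$ in $A_o(\sigma)$ gives $\ell y'=0$ in $A_o(\sigma\cup a)$. Since $d-|\sigma\cup a|=2k-3$, Theorem \ref{thm:HL} shows that $y'=0$ there. Hence $y=0$ in $A_o(\sigma)$.
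\end{proof}

We call $P$ {\em $k$-tame} if $d\geq 2k$ and at least one of the following holds:
\begin{enumerate}
\item[(i)] $d\geq 3k-2$;
\item[(ii)] $\Delta$ has no two disjoint missing faces of dimension $\geq d-2k+2$;
\item[(iii)] $P$ has a triangulation with no interior faces of dimension $<k$.
\end{enumerate}
Let $\Lambda$ be the union of $\lk F$ and the set of faces of $Z$ disjoint from $F$.

\begin{lemma}\label{lem:fan}
If $P$ is $k$-tame, then $\Lambda$ has the same vertices as $\lk F$, and $\pi$ maps $\Lambda$ isomorphically onto a simplicial fan.
\end{lemma}
\begin{proof}
The claim about vertices follows from Lemma \ref{lem:small}.

Suppose (iii) holds, with triangulation $T$. The rings $\R[T]$ and $\R[\Delta]$ agree in degrees $\leq k$, so \eqref{eq:flex} holds in $\R[T]$. If $\sigma\in\Delta$ and $\sigma\cup F\notin T$, then $(y_i)$ is a syzygy of the regular sequence $\theta_0,\dots,\theta_d$ in $\R[\st_T\sigma]$. It is trivial, so $\sigma\notin Z$. Thus $\Lambda\subseteq\lk_TF$, which projects to a fan.

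In the other two cases, suppose the claim fails. Then there is a minimal linear relation in $E'$ whose positive and negative parts $\alpha,\alpha'$ both belong to $\Lambda$. By minimality,
\[
|\alpha|+|\alpha'|\leq r+1=d-k+3.
\]
Lift the relation to $E$. We obtain disjoint sets $F_1,F_2\subseteq F$ such that a positive combination of $\alpha\cup F_1$ equals a positive combination of $\alpha'\cup F_2$. By (P1), neither set is a face. Hence $F_1$ and $F_2$ are nonempty, and $\alpha,\alpha'\in Z$.

In case (i), take $a\in F_2$. Then $\alpha\cup(F-a)\notin\Delta$, so $|\alpha|\geq d-2k+3$ by Lemmas \ref{lem:small} and \ref{lem:critical}. The same bound holds for $\alpha'$. Thus $2(d-2k+3)\leq d-k+3$, that is, $d\leq 3k-3$. This is a contradiction.

In case (ii), take a missing face contained in $\alpha\cup F_1$. It meets $F_1$, and by Lemma \ref{lem:small} it has at least $d-2k+2$ vertices in $\alpha$. The same applies to $\alpha'\cup F_2$, which contradicts (ii).
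\end{proof}

\subsection{The shadow of a flex}
Any $y\in A_{k-1}$ defines an $(r-1)$-stress $\zeta=\deg(y\,\cdot)$ on $o*\Delta$. A {\em wall} of $y$ is a face $\tau\in o*\Delta$ of size $r-1$ such that $\tau\cap F=\emptyset$, the set $\pi(\tau)$ is independent, and $\zeta_\tau\neq0$. The next lemma is Maxwell's lifting construction; compare \cite{ERR}.

\begin{lemma}\label{lem:maxwell}
There is a unique continuous piecewise linear function $m_y$ on $E'$ that vanishes outside $R$ and has the following property. Near each point $z$ outside a finite union of subspaces of codimension two, the function
\[
m_y-\tfrac12\sum_{\tau:\ z\in\cone\pi(\tau)}\zeta_\tau\,|\det(\tau,\cdot)|
\]
is linear, where the sum is over walls. The function $m_y$ depends linearly on $y$.
\end{lemma}
\begin{proof}
Start with the zero function outside $R$ and follow a generic path. On crossing a wall $\tau$, add $\pm\zeta_\tau\det(\tau,\cdot)$, with the sign for which $\pm\det(\tau,\cdot)$ is positive after the crossing.

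Consider a small loop around a generic point of a subspace of codimension two. A wall containing that point in its relative interior is crossed twice, and the two contributions cancel. The remaining contributions group into sums $\pm\sum_u\zeta_{\sigma u}\det(\sigma,u,\cdot)$ with $|\sigma|=r-2$. These vanish by \eqref{eq:bal}. The complement of finitely many subspaces of codimension three is simply connected, so the result does not depend on the path.
\end{proof}

Now suppose $\ell y=x_Fb$. Let $b^o$ be the function on $R$ that is linear on each cone $\pi(o\cup\sigma)$ with $\sigma\in\lk F$, and has values $b^o(o)=0$ and $b^o(u)=b_u$. The {\em shadow} of the flex is
\[
\tilde b=b^o+m_y:R\to\R .
\]
For $|\sigma|=r-2$, the bend of $b^o$ along $o\cup\sigma$ is
\[
\deg(x_Fx_\sigma b)=\deg(\ell yx_\sigma)=-\zeta_{o\cup\sigma}.
\]
So the walls containing $o$ cancel, and we obtain:
\begin{equation}\label{eq:shadow}
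\begin{gathered}
\tilde b=b^o\text{ on }\partial R,\ \text{ and in the interior of $R$ the function $\tilde b$ is}\\
\text{locally linear away from the walls of $y$ that belong to $\Delta$.}
\end{gathered}
\end{equation}

The following lemma is a variant of the displacement rule of \cite{FS}.

\begin{lemma}\label{lem:ray}
Let $M\supset F$ be a missing face and let $o=\sum_{v\in M}v$. If $y\in A_{k-1}$ lies in the ideal $(x_w:w\in V\setminus M)$, then $m_y(o)=0$.
\end{lemma}
\begin{proof}
By linearity, assume $y=x_wy'$ with $w\notin M$. Then every wall $\tau$ satisfies $(\tau-o)\cup w\in\Delta$.

Suppose $\pi(o-sw)\in\cone\pi(\tau)$ for some $s>0$. Then some combination $sw+\sum_{u\in\tau-o}c_uu$ with $c_u\geq0$ lies in $C\cap\spn(M)=\cone(M)$. This contradicts (P1). So the ray $\{\pi(o-sw):s>0\}$ meets no wall. It eventually leaves $R$, and hence $m_y$ vanishes on it. Let $s\to0$.
\end{proof}

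\section{Witnesses and reconstruction}

We can now prove the positive results.

\begin{theorem}\label{thm:witness}
Let $k\geq2$ and let $P$ be $k$-tame; for instance, let $P$ be any simplicial polytope of dimension $d\geq 3k-2$. Let $M$ be a missing face with $k-1\leq\dim M\leq d-k-1$. Then $(M,F)$ has a witness for every $(k-1)$-subset $F$ of $M$.
\end{theorem}
\begin{proof}
Let $K=\Delta\cup\{M\}$ and $U=V(\lk F)\setminus M$. For $v\in M\setminus F$, apply \eqref{eq:bal} to a functional $\theta$ exposing $M-v$. Every $k$-stress $\lambda$ on $K$ then satisfies
\begin{equation}\label{eq:inside}
\theta(v)\lambda_{Fv}=-\sum_{u\in U}\theta(u)\lambda_{Fu}.
\end{equation}
So it suffices to find $\lambda$ such that $(\lambda_{Fu})_{u\in U}$ is nonpositive and nonzero.

Suppose there is no such $\lambda$. By Stiemke's theorem of the alternative, there is $b=\sum_{u\in U}b_ux_u$ with all $b_u>0$ such that $\lambda(x_Fb)=0$ for every $\lambda$. Thus $x_Fb=\sum\theta_iy_i$ in $\R[K]$. This identity gives a flex at $F$.

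Take $o=\sum_{v\in M}v$, and set $x_w=0$ for all $w\notin M$. We get $\ell y=0$ in the ring $\R[x_v:v\in M]/(o^\perp)=\R[\ell]$, so $y=0$ in this ring. Hence Lemma \ref{lem:ray} applies, and
\begin{equation}\label{eq:zero}
\tilde b(o)=0.
\end{equation}

Let $X$ be the union of the cones of the fan $\pi(\Lambda)$ from Lemma \ref{lem:fan}. It contains $\partial R$ and has empty interior. By \eqref{eq:shadow}, $\tilde b$ is locally linear on $R\setminus X$.

We claim that $\tilde b$ is linear on each cone of this fan. For boundary cones this follows from \eqref{eq:shadow}. Near a relative interior point of any other cone, $X$ is invariant under small translations parallel to that cone. So $\tilde b$ is affine on short parallel segments outside $X$, and the claim follows by continuity.

All rays of the fan come from $\lk F$. Therefore $\tilde b\geq0$ on $X$, and its zeros in $X$ lie in cones $\pi(\sigma)$ with $\sigma\in\Lambda$ and $\sigma\subseteq M\setminus F$. Since $|M\setminus F|\leq d-2k+1$, Lemma \ref{lem:small} shows that $M\setminus F\notin\Lambda$. Together with \eqref{eq:zero}, this gives $\pi(o)\notin X$.

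Choose a line through $\pi(o)$ that meets $R$ in a bounded segment and meets $\spn\pi(M)$ only at $\pi(o)$. On this line, take the points of $X$ nearest to $\pi(o)$ on either side. The function $\tilde b$ is positive at both points and affine between them. Hence $\tilde b(o)>0$, contradicting \eqref{eq:zero}.
\end{proof}

\begin{theorem}\label{thm:reconstruct}
Let $k\geq2$ and $d\geq 3k-2$. The boundary complex of a simplicial $d$-polytope $P$ is determined by its $(k-1)$-skeleton and $\V_k(P)$. For every $d\geq 2k+1$, the same holds within the class of $k$-tame polytopes.
\end{theorem}
\begin{proof}
The case $(k,d)=(2,4)$ is in \cite{NZ}. In all other cases $d\geq 2k+1$.

Let $P$ and $P'$ be $k$-tame $d$-polytopes with the same $(k-1)$-skeleton and the same sign vectors. Suppose $\partial P\neq\partial P'$. By the Perles--Dancis theorem, their $\lfloor d/2\rfloor$-skeleta differ. A smallest set $M$ on which they differ is, say, a face of $P'$ and a missing face of $P$. It satisfies
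\[
k\leq\dim M\leq\lfloor d/2\rfloor\leq d-k-1.
\]
Theorem \ref{thm:witness} gives a witness $\lambda$ for some pair $(M,F)$. By \eqref{eq:inside}, $\lambda_{Fu}<0$ for some $u\notin M$. A stress on $P'$ with the same signs violates \eqref{eq:bal} for a functional exposing the face $M$ of $P'$.
\end{proof}

For $d>2k$, condition (ii) is weaker than the hypothesis of \cite[Theorem 6.8]{NZ2}, and condition (iii) includes all $k$-neighborly polytopes.

\section{Two families of counterexamples}

Both constructions start from a function on $R$ and realize it as a shadow.

\begin{lemma}\label{lem:realize}
Let $\T$ be a triangulation of $R$ with the same vertices as $\lk F$. Let $f$ be piecewise linear on $\T$, and put $b=\sum_uf(u)x_u$. Suppose that
\begin{equation}\label{eq:hyp}
\deg_\sigma(b\,\bar h_{F'})=0
\end{equation}
whenever $\sigma$ is an interior face of $\T$, $F'\subseteq F$, $|\sigma|+|F'|=r-1$, and $\sigma\cup F'\notin\Delta$. Then:
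\begin{enumerate}
\item Every $k$-stress $\lambda$ on $\Delta$ satisfies $\lambda(x_Fb)=0$.
\item If $G=F\cup c$ is a missing face, then every $k$-stress $\lambda$ on $\Delta\cup\{G\}$ satisfies $\lambda(x_Fb)+f(c)\lambda_G=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the complex $\Sigma=\T\cup(o*\lk F)$ in $E'$. Give each facet $\tau$ of $\T$ the weight $1/|\det\tau|$, and give each facet $\tau$ containing $o$ the weight $-1/|\det\tau|$. These weights are balanced. Lift the resulting $r$-stress to a stress $\mu$ on $\overline F*\Sigma$, and put $\zeta=\mu(b\,\cdot)$.

If $\sigma$ is interior in $\T$, then $\zeta_{\sigma\cup F'}=\pm\deg_\sigma(b\bar h_{F'})$. All other faces of $\overline F*\Sigma$ belong to $o*\Delta$. Thus $\zeta$ is a stress on $o*\Delta$, and by Poincar\'e duality $\zeta=\deg(y\,\cdot)$ for some $y\in A_{k-1}$.

The stresses $\mu(x_o\,\cdot)$ and $-\deg(x_F\,\cdot)$ on $o*\st F$ have the same weights on the facets of $\lk F$. By the cone lemma they coincide. So $\deg(\ell yg)=\deg(x_Fbg)$ for all $g$, that is, $\ell y=x_Fb$. This proves part 1. The walls of $y$ in $\Delta$ are faces of $\T$, so \eqref{eq:shadow} gives $\tilde b=f$.

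For part 2, take $o=\sum_{v\in G}v$. Subtracting a linear function from $f$ changes neither the hypothesis nor, by \eqref{eq:bal}, the conclusion. So assume $f(c)=0$, which gives $m_y(o)=0$. Write $y=tx_F+y'$ with $t\in\R$ and $y'\in(x_w:w\notin G)$.

If $\theta\in (E')^*$ and $\theta(o)=1$, then $\ell x_F=x_F\theta$. The shadow of this flex is $\theta$, by \eqref{eq:shadow}. Hence $m_{x_F}(o)=1$, and Lemma \ref{lem:ray} gives $t=0$.

It follows that in $\R[\Delta\cup\{G\}]/(o^\perp)$, the element $\ell y'-x_Fb$ is a scalar multiple of $x_G$. Setting $x_w=0$ for $w\notin G$ shows that the scalar is zero. Thus $\lambda(x_Fb)=0$.
\end{proof}

To make our polytopes simplicial, we use the following observation. Suppose certain vectors range over prescribed subspaces and are chosen generically, so that every subset has the largest possible rank. If a minimal dependent set contains one of these vectors, then its span contains the corresponding subspace.

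\subsection{Missing $(k-1)$-faces}

\begin{theorem}\label{thm:C}
Let $k\geq4$ and $2k-1\leq d\leq 3k-5$. There is a simplicial $d$-polytope with $d+5$ vertices and a missing $(k-1)$-face $G$ such that $(G,F)$ has no witness for some $F$.
\end{theorem}
\begin{proof}
Put $n=d-2k+3$, so that $2\leq n\leq k-2$. Take a basis $F\cup Y_1\cup Y_2\cup\{e\}$ of $E$ with $|F|=k-1$, $|Y_1|=n$, and $|Y_2|=k-2$. Let $h_a$ $(a\in F)$ and $\vartheta$ be the coordinates dual to $a$ and $e$. Put $Y=Y_1\cup Y_2$, so $|Y|=r-1$.

Choose $n$-subsets $\gamma_i\subseteq Y_i$ and distinct $a_1,a_2\in F$. Put $F_i=F-a_i$ and $H_i=\ker h_{a_i}$. Write $[X]$ for the sum of the vectors in $X$. For $i=1,2$ and small $\epsilon>0$, define
\[
v_i=e-[Y_i]+2[F_i],\qquad \omega_i=(Y\setminus\gamma_i)\cup v_i,\qquad w_i=[\omega_i]-\epsilon[\gamma_i]-[F_i].
\]
Let $C_0$ be the cone generated by $F\cup Y\cup\{v_1,v_2,w_1,w_2\}$, and let $R=\pi(C_0)$.

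The cone over $\pi(Y\cup\{v_1,v_2\})$ has boundary $\partial\overline{Y_1\cup v_1}*\partial\overline{Y_2\cup v_2}$. In this complex, $\omega_i$ is a face with link $\partial\overline{\gamma_i}$, and $\omega_1\cup\omega_2$ is not a face. So $\partial R$ is obtained from it by stellar subdivisions at $\omega_1$ and $\omega_2$, with new vertices $w_1$ and $w_2$. In particular, $Y$ is a facet of $R$.

Perturb $v_i$ and $w_i$ slightly and generically within $H_i$. Then add a generic vector $c$ very close to $[Y]$, with $\vartheta(c)>0$ and $h_a(c)<0$ for all $a\in F$. Its image lies in the interior of both cones $\pi(Y\cup w_i)$. Let $C=\cone(C_0\cup c)$.

The span of any minimal dependent set of generators contains $H_1$ or $H_2$. Neither hyperplane supports $C$, so all proper faces of $C$ are simplicial. The set $F$ is a face, with $\pi(C)=R$, and $G=F\cup c$ is not a face. Let $\theta\in(E')^*$ be positive on $R\setminus\{0\}$. For each $a\in F$ and a suitable $t>0$, the functional $h_a+t\theta$ exposes $G-a$. Thus every generator is a vertex, and $G$ is a missing face.

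Fix $i$. Triangulate the cone over $\pi(Y\cup\{v_i,w_i\})$ by $\overline{\gamma_i\cup w_i}*\partial\overline{\omega_i}$. Extend this to a triangulation $\T_i$ of $R$ by placing the two remaining vertices. All facets of the smaller cone that contain $w_i$ are facets of $R$, so the star of $w_i$ does not change. Let $f_i$ be the function on $\T_i$ that is $1$ at $w_i$ and $0$ at the other vertices. Then $b=x_{w_i}$ and $f_i(c)=\vartheta(c)/\vartheta(w_i)$.

We verify \eqref{eq:hyp}. Suppose $\sigma$ is interior, $|\sigma|+|F'|=r-1$, and $\deg_\sigma(x_{w_i}\bar h_{F'})\neq0$. Then $\sigma$ lies in the star of $w_i$. Also $a_i\notin F'$, since $h_{a_i}$ vanishes on this star. So $\sigma\cup F'$ consists of generators of the facet $C_0\cap H_i$ of $C_0$.

The generators of this facet satisfy a single linear relation, with parts $\omega_i$ and $\gamma_i\cup w_i\cup F_i$. The set $\sigma\cup F'$ does not contain $\omega_i$. It does not contain the second part either, which has size $r$. Hence it is a face of $C_0$. It does not contain $Y$, because $|Y|=r-1$ and $Y$ is not interior. As $c$ is close to $[Y]$, it remains a face of $C$. This proves \eqref{eq:hyp}.

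By Lemma \ref{lem:realize}(2), every $k$-stress $\lambda$ on $\Delta\cup\{G\}$ satisfies
\[
\vartheta(w_i)\lambda_{Fw_i}=-\vartheta(c)\lambda_G\qquad(i=1,2).
\]
Substituting into \eqref{eq:bal} for $\vartheta$ yields
\[
\vartheta(v_1)\lambda_{Fv_1}+\vartheta(v_2)\lambda_{Fv_2}=\vartheta(c)\lambda_G .
\]
All three coefficients are positive. So if $\lambda_G>0$, then $\lambda_{Fv_1}>0$ or $\lambda_{Fv_2}>0$.
\end{proof}

\subsection{Missing $(d-k)$-faces}

To refute (B), we have to rule out all choices of $F$ at once. We do this with one local modification for each $F$.

Given a function $g$ on a finite set of vectors, call a subset $\sigma$ a {\em lower face} for $g$ if some linear function is at most $g$, with equality exactly on $\sigma$. Below, $(k-1)$-polytopes are placed in an affine hyperplane of $\R^k$.

\begin{lemma}\label{lem:gadget}
Let $k\geq3$. There exist a simplicial $(k-1)$-polytope $D$, a triangulation $\Gamma_D$ of $D$ with two interior vertices $p_0,p_1$, and functions $g_1,\dots,g_{k-1}$ and $f_D=\phi_0x_{p_0}+\phi_1x_{p_1}$ on $\Gamma_D$, where $\phi_0,\phi_1>0$, such that:
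\begin{enumerate}
\item $g_1+g_2$ and $g_3,\dots,g_{k-1}$ are strictly convex;
\item every vertex is a lower face for $g_1$, and every vertex other than $p_0$ is a lower face for $g_2$;
\item $\deg_{p_0}(f_D\,g_1g_3\cdots g_{k-1})=0$ and $\sum_{j=0}^1\phi_j\deg_{p_j}(g_1g_2\cdots g_{k-1})<0$.
\end{enumerate}
These properties survive small perturbations of the $g_i$, after adjusting $\phi_0$.
\end{lemma}
\begin{proof}
First let $k=3$ and $\epsilon=1/12$. Take the following points and values.
\[
\begin{array}{c|cccccc}
 & p_0&p_1&p_2&p_3&p_4&p_5\\ \hline
(X,Y)&(0,0)&(1,0)&(-1,0)&(0,1)&(0,-1)&(3,1)\\
g_1&-12&0&-6&0&0&18\\
g_2&8&-\epsilon&0&3&0&0\\
f_D&2&7&0&0&0&0
\end{array}
\]
The convex hull is a quadrilateral. Triangulate it by joining the path $p_2p_0p_1p_5$ to each of $p_3$ and $p_4$. The bends along the interior edges are as follows.
\[
\begin{array}{c|ccccc}
 & p_0p_1,\ p_0p_2&p_0p_3,\ p_0p_4&p_1p_3&p_1p_4&p_1p_5\\ \hline
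g_1&24&18&-6&6&12\\
g_2&-13&-16-\epsilon&7+\epsilon&8+3\epsilon&1+2\epsilon
\end{array}
\]
All column sums are positive, which gives property 1.

The affine functions $6X-12$ and $14(X-1)-12Y$ show that $p_0$ and $p_1$ are lower faces for $g_1$. The constant $-\epsilon$ shows that $p_1$ is a lower face for $g_2$. The remaining points are vertices of $D$, so property 2 holds.

For $j=0,1$ we have $\deg_{p_j}(g_1g)=\sum_i\deg_{p_jp_i}(g_1)\,(g(p_i)-g(p_j))$, where the sum is over the neighbors of $p_j$. Explicitly,
\begin{align*}
\deg_{p_0}(g_1g)&=24g(p_1)+24g(p_2)+18g(p_3)+18g(p_4)-84g(p_0),\\
\deg_{p_1}(g_1g)&=24g(p_0)-6g(p_3)+6g(p_4)+12g(p_5)-36g(p_1).
\end{align*}
Hence $\deg_{p_0}(g_1f_D)=0$, and
\[
2\deg_{p_0}(g_1g_2)+7\deg_{p_1}(g_1g_2)=-18+204\epsilon=-1.
\]
The coefficient of $\phi_0$ in $\deg_{p_0}(g_1f_D)$ is $-84\neq0$, which gives stability under perturbations.

For $k>3$, add the vertices $q_1,\dots,q_{k-2}$ of a simplex centered at $p_0$ in a complementary space $\R^{k-3}$. Join the planar triangulation with the boundary of this simplex. Give $g_1$ and $g_2$ a large value at the $q_i$, so that $g_1+g_2$ is strictly convex and property 2 holds. Let $\chi=\sum_i x_{q_i}$, and put $g_i=g_1+g_2+s\chi$ for $i\geq3$ and $s>0$.

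All $x_{q_i}$ are congruent modulo linear functions, and their product is zero. So as $s\to\infty$, the quantity $s^{3-k}\deg_{p_j}(gg'g_3\cdots g_{k-1})$ tends to a fixed positive multiple of the planar value of $\deg_{p_j}(gg')$. For large $s$, property 3 therefore holds with $\phi_1=7$ and some $\phi_0$ close to $2$, and it is again stable.
\end{proof}

\begin{theorem}\label{thm:B}
Let $k\geq3$ and $d\geq 2k$. There is a simplicial $d$-polytope with a missing $(d-k)$-face $M$ such that $(M,F)$ has no witness for any $F$. Moreover, {\rm(C)} fails in dimension $2k-1$.
\end{theorem}
\begin{proof}
{\em The polytope.} Let $|M|=d-k+1$. Choose a $k$-polytope $Q$ with the origin in its interior that has pairwise disjoint facets $D_F$, one for each $(k-1)$-subset $F$ of $M$. We require that each $D_F$ be affinely isomorphic to $D$ and that all other facets be simplices. To obtain $Q$, put small generic copies of $D$ inside distinct facets of a simplicial polytope, and push them slightly outward. Let $U$ consist of the vertices of $Q$ and the copies of $p_0,p_1$ in all the $D_F$.

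For $s\in M$, define a function $g^s$ on $U$. On $D_F$, where $F=\{a_1,\dots,a_{k-1}\}$, let $g^{a_i}=g_i$, and let $g^s=g_1+g_2$ for $s\notin F$. Elsewhere let $g^s=0$. Perturb all these values slightly and generically, and put $h_s=1+\eta g^s$ for a small $\eta>0$.

Let $E=\R^M\oplus\R^k$, with $M$ as the standard basis of $\R^M$. Identify $u\in U$ with the vector $((h_s(u))_{s\in M},u)$, and let $C=\cone(M\cup U)$.

The coordinate $h_s$ exposes $M-s$. No supporting hyperplane contains $M$, because $U$ positively spans $\R^k$. The span of any minimal dependent set of generators contains $M$. Hence the proper faces of $C$ are simplicial, and $M$ is a missing face. From the definition of a lower face we also get, for $M'\subset M$ and $\sigma\subseteq U$:
\begin{equation}\label{eq:visible}
\begin{gathered}
\text{if $\sigma$ is a lower face for a nonzero nonnegative combination}\\
\text{of the $h_s$, $s\notin M'$, then } M'\cup\sigma\in\Delta.
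\end{gathered}
\end{equation}
Since $\eta$ is small, every face of $Q$ of dimension $\leq k-2$ is a lower face for every $h_s$. Also, a lower face within $D_F$ for a nonnegative combination of the $g^s$ is a lower face for the same combination of the $h_s$. In particular, all generators are vertices.

{\em A flex at $F$.} Fix $F$ and put $\gamma=M\setminus F$. Let $\Gamma_F$ be the face fan of $Q$, with $D_F$ subdivided by $\Gamma_D$. Let $\rho$ be a cone of $\Gamma_F$ that has dimension $\leq k-1$ or belongs to $\Gamma_D$. Then $\rho$ is a lower face for each $h_s$ with $s\in\gamma$, so $(\gamma-s)\cup\rho\in\lk F$. It follows that the part of $R$ lying over $\rho$ is the simplicial cone on $\gamma\cup\rho$.

These cones cut $R$ into convex pieces, one over each maximal cone of $\Gamma_F$. All extreme rays of the pieces come from vertices of $\lk F$. Triangulate the pieces without new rays to obtain $\T$.

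Let $\nu$ be the gauge function of $Q$. Extend $f_D$ by zero outside the cone over $D_F$. For some $\kappa>0$ to be chosen, let $f$ be the pullback of $f_D+\kappa\nu$ to $R$. This function is linear on each piece, zero on $\gamma$, and positive on $U$.

We verify \eqref{eq:hyp}. It is automatic when the star of $\sigma$ lies in a single piece. Otherwise, $\sigma=\gamma\cup\rho$ with $\rho\in\Gamma_F$ and $|\rho|=|F\setminus F'|$. By \eqref{eq:visible} and properties 1 and 2 of Lemma \ref{lem:gadget}, we have $\sigma\cup F'\in\Delta$ except possibly in two cases.

The first case is $\rho=\{p_0\}$ and $F'=F-a_2$. Since $\nu$ is linear on $D_F$, the left-hand side of \eqref{eq:hyp} is then a multiple of $\deg_{p_0}(f_Dg_1g_3\cdots g_{k-1})$, which is zero.

The second case is $\rho=\emptyset$ and $F'=F$. Here the left-hand side of \eqref{eq:hyp} is
\[
\deg(f_D\bar h_F)+\kappa\deg(\nu\bar h_F),
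\]
computed on the complete fan $\lk_\T\gamma$, which refines $\Gamma_F$. The first term is negative by property 3 of Lemma \ref{lem:gadget}. Only finitely many fans can occur. On each of them, $\deg(\nu\bar h_F)$ tends to $\deg(\nu^k)$ as $\eta\to0$, and this is a positive multiple of the volume of the polar of $Q$. So for small $\eta$ there is $\kappa>0$ that makes the sum zero.

By Lemma \ref{lem:realize}(1), every $k$-stress $\lambda$ on $\Delta$ satisfies $\sum_{u\in U}f(u)\lambda_{Fu}=0$, where all $f(u)>0$. If these weights are nonpositive, then they all vanish. By \eqref{eq:inside}, so do the weights $\lambda_{Fv}$ for $v\in M\setminus F$. Hence there is no witness.

{\em Dimension $2k-1$.} Take $d=2k$ and $v\in M\setminus F$. Then $M-v$ is a missing $(k-1)$-face of the vertex figure $P/v$. As in \cite[Lemma 4.7]{NZ}, a witness for $(M-v,F)$ in $P/v$ would lift, by the cone lemma, to a $k$-stress on $P$. The weights $\lambda_{Fu}$, $u\in U$, of this stress would be nonpositive and not all zero. We have just shown that this is impossible.
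\end{proof}

We end with the cases that are not covered. For $k\geq3$, statement (C) is undecided for $d=3k-3$, and also for $d=3k-4$ when $k\geq4$. Statement (A) is undecided for polytopes that are not $k$-tame, and in dimension $2k$. Our examples do not refute it. By Theorem \ref{thm:B}, however, for $d=2k$ it cannot be proved by finding a witness for every missing $k$-face.

\end{document}
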